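\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\p}{\mathfrak p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\ab}{\lvert\,\cdot\,\rvert}

\title[The First Main Lemma and a Selberg Integral]
{A Short Local Proof of Langlands's First Main Lemma\\
by Means of a Selberg Integral}
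\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11S37, 11S40, 11S80}
\keywords{local epsilon factors, local constants, Selberg integral,
resultants, cyclic extensions, equal characteristic}

\begin{document}

\begin{abstract}
We prove Langlands's First Main Lemma for local epsilon factors by
evaluating one integral over pairs of polynomials in two ways.
Euclid's algorithm turns the integral into a product of gamma factors
of the base field. Lagrange interpolation turns it into a sum over
\'etale algebras. At a character defining a cyclic extension, exactly
one term of the sum has a pole, and the equality of residues gives the
lemma. The argument is local and applies to cyclic extensions of every
degree in every characteristic. It uses no stationary phase, no
Hasse--Davenport relation, and no division into ramification or
conductor ranges.
\end{abstract}

\maketitle
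\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

Langlands's construction \cite{Langlands} of epsilon factors for local
Weil representations rests on a short list of identities between the
local constants of quasi-characters. The first of them compares a cyclic
extension with its base field. This paper derives it from two changes of
variables in an integral.

Fix a nonarchimedean local field $F$ and a nontrivial additive character
$\psi_F$. Characters and quasi-characters are always continuous. If
$L/F$ is finite and separable and $\chi_F$ is a quasi-character of
$F^\times$, we write
\[
 \chi_L=\chi_F\circ\Nm_{L/F},\qquad \psi_L=\psi_F\circ\Tr_{L/F}.
\]
The local constant $\Delta_L(\theta,\psi_L)$ of a quasi-character
$\theta$ of $L^\times$ is defined in \eqref{eq:delta}. For a cyclic
extension $K/F$, we denote the character group of
$F^\times/\Nm_{K/F}(K^\times)$ by $S(K/F)$.

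\begin{theorem}[First Main Lemma]\label{thm:main}
Let $K/F$ be cyclic of degree $\ell\ge2$. Then every quasi-character
$\chi_F$ of $F^\times$ satisfies
\begin{equation}\label{eq:main}
 \Delta_K(\chi_K,\psi_K)\prod_{\mu\in S(K/F)}\Delta_F(\mu,\psi_F)
 =\prod_{\mu\in S(K/F)}\Delta_F(\mu\chi_F,\psi_F).
\end{equation}
\end{theorem}

Langlands's statement, which is \cite[Theorem~1.1]{Ueda}, is the case of
prime $\ell$.

\subsection{Historical background}
The identity goes back to Dwork \cite{Dwork}. Its place in the
construction of epsilon factors is explained by Koch and Zink
\cite{KochZink}. A complete local proof along the lines of Dwork and
Langlands was given by Ueda \cite{Ueda}. That proof computes both sides
by stationary phase and the Hasse--Davenport relations, with separate
calculations according to the ramification, the conductor, and the
parity of $\ell$. The identity also follows from Deligne's global
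argument \cite{Deligne}. That route requires a globalization of the
extension and the character, global class field theory, the functional
equation of Hecke $L$-functions, and a formula for highly ramified
twists. For $\ell=2$ one can use the Weil representation instead; see
\cite[\S\S1 and~4]{JL}. None of these tools is needed here.

Our method comes from the theory of the Selberg integral. The device of
integrating a power of the resultant over pairs of polynomials is
Anderson's \cite{AndersonSums,Anderson}. Fu and Zhu
\cite[Theorem~1.1]{FuZhu} used it to evaluate a Selberg integral over
local fields of characteristic zero, and theirs is the work closest to
this paper. Proposition~\ref{prop:selberg} is a Laguerre form of their
formula, valid in all characteristics. Lemma~\ref{lem:dirichlet} and
equation~\eqref{eq:inner} correspond to their Lemma~2.2 and
Proposition~2.4. The coordinates of Lemma~\ref{lem:euclid} are the
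coefficients of a Stieltjes continued fraction; over $\R$ they underlie
the bidiagonal Laguerre model of Dumitriu and Edelman \cite{DE}.
Lemma~\ref{lem:mass} adapts the proof of Serre's mass formula
\cite{SerreMass}. All of these statements are proved below.

The new step is to let the character of the discriminant in the Selberg
integral approach a character of order $\ell$, and to identify the
residue with the First Main Lemma.

\subsection{Structure of the proof}\label{sec:structure}
For an \'etale $F$-algebra $E$, let $\Gamma_E(\omega)$ be the gamma
integral $\int_E\omega(z)\psi_E(z)\,d^\times z$, and let $D(x)$ be the
discriminant of $x\in E$, taken with the sign that makes it a norm from
$E$. For quasi-characters $\alpha,\nu$ of $F^\times$, the Selberg formula
reads, formally,
\[
 \sum_{[E:F]=\ell}\frac{\Gamma_E(\nu_E)}{\#\Aut E}
 \int_E\alpha_E(x)\,\nu(D(x))\,\psi_E(x)\,d^\times x
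 =\pm\prod_{i=0}^{\ell-1}\Gamma_F(\alpha\nu^i)\,\Gamma_F(\nu^{i+1}).
\]
To obtain absolute convergence we shall replace $\psi_E(x)$ by a test
function of $\Tr x$.

Let $\nu$ tend to a generator $\mu$ of $S(K/F)$. The gamma factor of a
field has a pole only at the trivial character. On the right, the pole
therefore comes from $\Gamma_F(\nu^\ell)$. On the left, it comes from
the term $E=K$, and in this term $\mu(D(x))=1$. The residues thus relate
$\Gamma_K(\alpha_K)$ to $\prod_i\Gamma_F(\alpha\mu^i)$.

To single out $K$ we use two standard facts of local class field theory
\cite[Chapter~XI, \S4, and Chapter~XIII, \S4]{Serre}. For finite
extensions $K$ and $L$ of $F$ in a separable closure, with $K/F$ abelian,
\begin{equation}\label{eq:cft}
\begin{gathered}
 F^\times/\Nm_{K/F}(K^\times)\simeq\Gal(K/F),\\
 \Nm_{L/F}(L^\times)\subseteq\Nm_{K/F}(K^\times)
 \ \Longrightarrow\ K\subseteq L.
\end{gathered}
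\end{equation}
Remark~\ref{rem:no-cft} shows how to do without class field theory when
$\ell$ is prime.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $\psi_F$ as in Subsection~\ref{sec:constants}. By
\eqref{eq:cft}, the group $S(K/F)$ is generated by a character $\mu$ of
order $\ell$, and $K$ is the only separable extension $L/F$ of degree
$\ell$ with $\mu_L=1$. The sum in Proposition~\ref{prop:residue}
therefore has a single term. That proposition gives a constant $c>0$
such that
\begin{equation}\label{eq:gamma-main}
 \Gamma_K(\alpha_K)\prod_{i=0}^{\ell-1}\Delta_F(\mu^i,\psi_F)
 =c\prod_{i=0}^{\ell-1}\Gamma_F(\alpha\mu^i)
\end{equation}
for all quasi-characters $\alpha$ of $F^\times$ with exponent in
$(0,\ell^{-2})$. By Lemma~\ref{lem:reduction}, this implies
\eqref{eq:main}.
\end{proof}

\subsection{Equal and mixed characteristic}
The same proof covers both. In characteristic zero there are only
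finitely many \'etale algebras of degree $\ell$, so the residue can be
taken term by term without further comment. In positive characteristic
there may be infinitely many. The only purpose of Lemma~\ref{lem:mass}
is to justify the interchange of sum and limit in that case.

\subsection{Organization of the paper}
Section~\ref{sec:gamma} introduces gamma factors and passes from
\eqref{eq:gamma-main} to \eqref{eq:main}. Section~\ref{sec:selberg}
proves the Selberg formula, and Section~\ref{sec:residue} computes its
residue.

\section{Local constants and the reduction to gamma factors}
\label{sec:gamma}

\subsection{Local constants and measures}\label{sec:constants}
For a finite separable extension $L/F$, the symbols $\cO_L$, $\p_L$,
$\varpi_L$, $v_L$, and $q_L$ denote the ring of integers, its maximal
ideal, a uniformizer, the normalized valuation, and the order of the
residue field. Put $q=q_F$ and
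$|z|_L=q_L^{-v_L(z)}=|\Nm_{L/F}z|_F$; we drop the subscript $F$ from
absolute values. A quasi-character $\omega$ of $L^\times$ has
\emph{exponent} $\sigma\in\R$ if $|\omega(z)|=|z|_L^\sigma$.

Let $\p_L^{-n_L}$ be the largest fractional ideal in the kernel of
$\psi_L$. If $\theta$ is a quasi-character of $L^\times$ with conductor
$\p_L^m$, choose $\gamma\in L$ of valuation $m+n_L$. Langlands's local
constant is
\begin{equation}\label{eq:delta}
 \Delta_L(\theta,\psi_L)=\theta(\gamma)\,
 \ph\Bigl(\int_{\cO_L^\times}\psi_L(u/\gamma)\theta(u)^{-1}\,du\Bigr),
 \qquad \ph(w)=\frac{w}{|w|}.
\end{equation}
The integral is a nonzero Gauss sum, and \eqref{eq:delta} does not
depend on $\gamma$. We abbreviate it to $\Delta_L(\theta)$. The
definition gives $\Delta_L(1)=1$ and
$\Delta_L(\theta\ab_L^r)=|\gamma|_L^r\Delta_L(\theta)$. If $\theta$ is
unitary, then $|\Delta_L(\theta)|=1$.

Replacing $\psi_F(x)$ by $\psi_F(ax)$ and $\gamma$ by $a\gamma$
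multiplies $\Delta_L(\theta)$ by $\theta(a)$. It therefore multiplies
both sides of \eqref{eq:main} by $\chi_F(a)^\ell\prod_\mu\mu(a)$. So we
may and do assume that $n_F=0$. Then $\p_L^{n_L}$ is the different, and
\[
 \delta_L=q_L^{-n_L}\le1
\]
is the absolute value of the discriminant of $L/F$.

An \emph{\'etale algebra} is a finite product $E=\prod_jL_j$ of finite
separable extensions of $F$. We write $\Nm$ and $\Tr$ for its norm and
trace to $F$, and $\Aut E$ for its group of $F$-algebra automorphisms.
Put $\cO_E=\prod_j\cO_{L_j}$ and $\delta_E=\prod_j\delta_{L_j}$. As for
fields, $\psi_E=\psi_F\circ\Tr$ and $\alpha_E=\alpha\circ\Nm$.

Give $\cO_F$ volume $1$. In coordinates $z=\sum z_ie_i$ for a basis
$e_1,\dots,e_n$ of $E$, put
\begin{equation}\label{eq:measure}
 dz=\bigl|\det(\Tr e_ie_j)\bigr|^{1/2}\,dz_1\cdots dz_n,
 \qquad d^\times z=\frac{dz}{|\Nm z|}.
\end{equation}
The measure $dz$ is independent of the basis and is the product of the
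measures on the $L_j$. It gives $\cO_E$ volume $\delta_E^{1/2}$.

\subsection{Gamma factors}
For a quasi-character $\omega$ of $L^\times$ of positive exponent, put
\[
 \Gamma_L(\omega)=\lim_{k\to\infty}
 \int_{\p_L^{-k}}\omega(z)\psi_L(z)\,d^\times z.
\]
For $E=\prod_jL_j$ and $\omega=\bigotimes_j\omega_j$, put
$\Gamma_E(\omega)=\prod_j\Gamma_{L_j}(\omega_j)$. For a unitary character
$\theta$ of $L^\times$, let $a(\theta)=\theta(\varpi_L)$ if $\theta$ is
unramified, and $a(\theta)=0$ otherwise.

\begin{lemma}[Tate's evaluation]\label{lem:tate}
The integrals defining $\Gamma_L(\omega)$ are independent of $k$ for
large $k$. If $\theta$ is unitary with conductor $\p_L^m$ and $s>0$, then
\begin{equation}\label{eq:tate}
 \Gamma_L(\theta^{-1}\ab_L^s)
 =\Delta_L(\theta)\,(q_L^{-m}\delta_L)^{\frac12-s}\cdot
 \frac{1-a(\theta)\,q_L^{s-1}}{1-\overline{a(\theta)}\,q_L^{-s}}.
\end{equation}
\end{lemma}

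\begin{proof}
This is the computation of \cite[\S2.5]{Tate}. Decompose the integral
into the shells $v_L(z)=j$. If $m>0$, only the shell $j=-m-n_L$
contributes. Substitute $z=u/\gamma$ there, and use the fact that the
Gauss integral in \eqref{eq:delta} has absolute value
$|\gamma|_L^{1/2}=(q_L^{-m}\delta_L)^{1/2}$.

If $m=0$, the integral of $\psi_L(z)\,d^\times z$ over a shell is
$\delta_L^{1/2}(1-q_L^{-1})$ for $j\ge-n_L$, is
$-\delta_L^{1/2}q_L^{-1}$ for $j=-n_L-1$, and is zero for smaller $j$.
Sum the geometric series and use
$\Delta_L(\theta)=\theta(\varpi_L)^{n_L}$.
\end{proof}

We call the fraction in \eqref{eq:tate} the \emph{Euler quotient}. It is
finite and nonzero for $0<s<1$. If $\theta\ne1$, this remains true at
$s=0$, and we use \eqref{eq:tate} to define $\Gamma_L(\theta^{-1})$. If
$\theta=1$, then $\Gamma_L(\ab_L^s)>0$ for $0<s<1$, and
\begin{equation}\label{eq:rho}
 \rho_L:=\lim_{s\to0}s\,\Gamma_L(\ab_L^s)
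 =\delta_L^{1/2}\,\frac{1-q_L^{-1}}{\log q_L}>0.
\end{equation}

A \emph{test function} is a locally constant function $\phi:F\to\C$ of
compact support. Define its Fourier transform by
$\phi(u)=\int_F\widehat\phi(t)\psi_F(tu)\,dt$. For a quasi-character
$\eta$ of $F^\times$ of exponent less than $1$, put
\[
 Z(\phi,\eta)=\int_F\widehat\phi(t)\,\eta(t)^{-1}\,dt.
\]
This integral converges absolutely. Let $\phi_\eta$ be the test function
whose Fourier transform is $(1-q^{-1})^{-1}\eta$ on $\cO_F^\times$ and
zero elsewhere. Then $Z(\phi_\eta,\eta\ab^r)=1$, independently of $r$.

\begin{lemma}[Dirichlet integral]\label{lem:dirichlet}
Let $E=\prod_jL_j$ and $\omega=\bigotimes_j\omega_j$, where $\omega_j$
has exponent $\sigma_j>0$ and $\sum_j[L_j:F]\sigma_j<1$. For every test
function $\phi$,
\[
 \int_E\omega(z)\,\phi(\Tr z)\,d^\times z
 =\Gamma_E(\omega)\,Z(\phi,\omega|_{F^\times}),
\]
and the integral converges absolutely.
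\end{lemma}

\begin{proof}
For $t\in F^\times$ put
$\Lambda(t)=\int_{t\cO_E}\omega(z)\psi_E(z)\,d^\times z$. By
Lemma~\ref{lem:tate}, $\Lambda(t)=\Gamma_E(\omega)$ for large $|t|$.
Since the measure $|\omega(z)|\,d^\times z$ is finite on compact subsets
of $E$, the function $\Lambda$ is bounded. For $b\in F^\times$, Fubini's
theorem gives
\[
 \int_{b\cO_E}\omega(z)\,\phi(\Tr z)\,d^\times z
 =\int_F\widehat\phi(t)\,\omega(t)^{-1}\Lambda(bt)\,dt.
\]
The exponent of $\omega|_{F^\times}$ is $\sum_j[L_j:F]\sigma_j<1$. By
dominated convergence, the right side tends to
$\Gamma_E(\omega)Z(\phi,\omega|_{F^\times})$ as $|b|\to\infty$. The same
argument applied to $|\omega|$ and $|\phi|$ proves absolute convergence.
\end{proof}

\subsection{From gamma factors to local constants}

\begin{lemma}[Removal of the Euler quotients]\label{lem:reduction}
Suppose that $S(K/F)$ is generated by a character $\mu$ of order $\ell$,
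and that \eqref{eq:gamma-main} holds with a fixed $c>0$ for all $\alpha$
with exponent in $(0,\ell^{-2})$. Then \eqref{eq:main} holds for all
$\chi_F$.
\end{lemma}

\begin{proof}
Fix a unitary character $\theta$ of $F^\times$ and take
$\alpha=\theta^{-1}\ab^s$. Write $q_K=q^f$ and put
\[
 Q(X)=\frac{1-a(\theta_K)X^f}
           {\prod_{i=0}^{\ell-1}\bigl(1-a(\mu^i\theta)X\bigr)}.
\]
Let $\overline Q$ be obtained by conjugating the coefficients of $Q$.
By \eqref{eq:gamma-main} and \eqref{eq:tate}, the function
$Q(q^{s-1})/\overline Q(q^{-s})$ has the form $Ae^{Bs}$ with $A\ne0$ on
an interval, hence on all of $\C$. The zeros and poles of $Q$ in $\C$
lie on the unit circle. Those of $Q(q^{s-1})$ therefore have real part
$1$, and those of $\overline Q(q^{-s})$ have real part $0$. They cannot
cancel, so $Q$ has none, and $Q=Q(0)=1$.

Thus the Euler quotients drop out of \eqref{eq:gamma-main}. With
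$r=\frac12-s$, what remains is
\[
 \Delta_K(\theta_K\ab_K^r)\prod_{i=0}^{\ell-1}\Delta_F(\mu^i)
 =c\prod_{i=0}^{\ell-1}\Delta_F(\mu^i\theta\ab^r).
\]
Both sides are exponential functions of $r$, so this holds for all
$r\in\R$. Taking absolute values at $r=0$ gives $c=1$. Finally, every
$\chi_F$ is of the form $\theta\ab^r$.
\end{proof}

\section{A Selberg integral}\label{sec:selberg}

Let $M_n$ be the set of monic polynomials of degree $n$ in $F[T]$, with
the measure $df$ obtained by identifying it with $F^n$. The single point
of $M_0$ has mass $1$. For $f\in M_n$, let $\tau(f)$ be the coefficient
of $T^{n-1}$, and put
\[
 R(f,h)=\prod_{f(\xi)=0}h(\xi)\qquad(h\in F[T]),
\]
where the roots are counted with multiplicity. If $h\in M_k$, then
$R(f,h)=(-1)^{nk}R(h,f)$.

Let $\cE_n$ be a set of representatives for the isomorphism classes of
\'etale algebras of degree $n$. For $E\in\cE_n$ and $x\in E$, put
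\begin{equation}\label{eq:D}
 f_x(T)=\Nm(T+x),\qquad D(x)=R(f_x,f_x')=\Nm\bigl(f_x'(-x)\bigr).
\end{equation}
Then $f_x(0)=\Nm x$ and $\tau(f_x)=\Tr x$. If $D(x)\ne0$, the powers
$1,-x,\dots,(-x)^{n-1}$ form a basis of $E$ with discriminant
$\pm D(x)$. By \eqref{eq:measure}, evaluation at $-x$ on polynomials
$H$ of degree less than $n$ satisfies
\begin{equation}\label{eq:evaluation}
 w=H(-x),\qquad dw=|D(x)|^{1/2}\,dH,
\end{equation}
where $dH$ is the product measure on the $n$ coefficients.

\subsection{Two changes of variables}

\begin{lemma}[Integration by roots]\label{lem:roots}
If $\Phi$ is a measurable function on $M_n$ that is nonnegative or
integrable, then
\[
 \int_{M_n}\Phi(f)\,df
 =\sum_{E\in\cE_n}\frac1{\#\Aut E}\int_E\Phi(f_x)\,|D(x)|^{1/2}\,dx.
\]
\end{lemma}

\begin{proof}
The inseparable $f\in M_n$ and the $x\in E$ with $D(x)=0$ form zero sets
of nonzero polynomials, which have measure zero. We discard them. For
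separable $f$, the solutions $x\in E$ of $f_x=f$ correspond to the
isomorphisms $F[T]/(f)\to E$, by $T\mapsto-x$. So there are solutions in
exactly one $E\in\cE_n$, and their number is $\#\Aut E$.

Differentiating $f_x(-x)=0$ shows that the differential
$\dot x\mapsto\dot f$ of $x\mapsto f_x$ satisfies
$\dot f(-x)=f_x'(-x)\,\dot x$. By \eqref{eq:D} and
\eqref{eq:evaluation}, it is invertible and multiplies volumes by
$|D(x)|\cdot|D(x)|^{-1/2}$. In particular the images of the various $E$
are disjoint nonempty open sets, so $\cE_n$ is countable. The lemma now
follows from the change-of-variables formula.
\end{proof}

\begin{lemma}[Euclidean coordinates]\label{lem:euclid}
Outside a set of measure zero, $M_n\times M_{n-1}$ is parametrized
bijectively by
$(b_0,\dots,b_{n-1},c_1,\dots,c_{n-1})\in(F^\times)^{2n-1}$, in such a
way that the pair $(f,h)$ satisfies
\begin{gather*}
 f(0)=\prod_ib_i,\qquad
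 \tau(f)=\sum_ib_i+\sum_ic_i,\qquad
 R(f,h)=\prod_{i=1}^{n-1}(-b_ic_i)^i,\\
 \frac{df\,dh}{|f(0)R(f,h)|}=\prod_id^\times b_i\prod_id^\times c_i.
\end{gather*}
\end{lemma}

\begin{proof}
For $n=1$, take $f=T+b_0$ and $h=1$. Let $n\ge2$. Given
$(g,k)\in M_{n-1}\times M_{n-2}$ and $b,c\in F^\times$, put
\[
 h=g+ck,\qquad f=Th+bg.
\]
For fixed $g$, the map $(c,k)\mapsto h$ is a bijection onto the set
$\tau(h)\ne\tau(g)$, and $dh=|c|^{n-2}\,dc\,dk$. For fixed $h$, the map
$(b,g)\mapsto f$ is a bijection onto the set $\tau(f)\ne\tau(h)$, and
$df=|b|^{n-1}\,db\,dg$. Moreover $f(0)=b\,g(0)$,
$\tau(f)=b+c+\tau(g)$, and
\[
 R(f,h)=R(h,f)=b^{n-1}R(h,g)=(-b)^{n-1}R(g,h)=(-bc)^{n-1}R(g,k).
\]
It follows that
\[
 \frac{df\,dh}{|f(0)R(f,h)|}
 =d^\times b\,d^\times c\,\frac{dg\,dk}{|g(0)R(g,k)|}.
\]
Set $b_{n-1}=b$ and $c_{n-1}=c$, and apply the induction hypothesis to
$(g,k)$.
\end{proof}

\subsection{Evaluation of the integral}
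For quasi-characters $\alpha,\nu$ of $F^\times$ and a test function
$\phi$, put
\[
 J_E(\alpha,\nu,\phi)
 =\int_E\alpha(\Nm x)\,\nu(D(x))\,\phi(\Tr x)\,d^\times x.
\]

\begin{proposition}[Selberg formula]\label{prop:selberg}
If the exponents of $\alpha$ and $\nu$ lie in $(0,n^{-2})$, then
\begin{multline}\label{eq:selberg}
 \sum_{E\in\cE_n}\frac{\Gamma_E(\nu_E)}{\#\Aut E}\,J_E(\alpha,\nu,\phi)\\
 =\nu(-1)^{n(n-1)/2}\,Z(\phi,\alpha^n\nu^{n(n-1)})
  \prod_{i=0}^{n-1}\Gamma_F(\alpha\nu^i)\,\Gamma_F(\nu^{i+1}).
\end{multline}
The integrals and the sum converge absolutely.
\end{proposition}

\begin{proof}
We show that both sides equal $\Gamma_F(\nu^n)\,I$, where
\[
 I=\int_{M_n\times M_{n-1}}
 \alpha(f(0))\,\nu(R(f,h))\,\phi(\tau(f))\,\frac{df\,dh}{|f(0)R(f,h)|}.
\]

In the coordinates of Lemma~\ref{lem:euclid}, $I$ is
$\nu(-1)^{n(n-1)/2}$ times the integral of Lemma~\ref{lem:dirichlet} for
the algebra $F^{2n-1}$ and the quasi-character
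\[
 \prod_{i=0}^{n-1}(\alpha\nu^i)(b_i)\prod_{i=1}^{n-1}\nu^i(c_i).
\]
Its restriction to $F^\times$ is $\alpha^n\nu^{n(n-1)}$, which has
exponent less than $1$. Hence $I$ converges absolutely, and
$\Gamma_F(\nu^n)I$ is the right side of \eqref{eq:selberg}.

Now integrate over $h$ first. Fix $E\in\cE_n$ and $x\in E$ with
$D(x)\ne0$, write $f=f_x$, and put
\[
 B(f)=\int_{M_{n-1}}\nu(R(f,h))\,\frac{dh}{|R(f,h)|}.
\]
For $t\in F^\times$ and $h\in M_{n-1}$, let $z=t\,h(-x)/f'(-x)\in E$.
Comparing leading coefficients in Lagrange's interpolation formula gives
$\sum_{f(\xi)=0}h(\xi)/f'(\xi)=1$, so $\Tr z=t$. Thus $(t,h)$
parametrizes the elements of $E$ with nonzero trace. Applying
\eqref{eq:evaluation} to $H=th$, for which $dH=|t|^{n-1}\,dt\,dh$, we find
\[
 \Nm z=\frac{t^nR(f,h)}{D(x)},\qquad
 d^\times z=|D(x)|^{1/2}\,d^\times t\,\frac{dh}{|R(f,h)|}.
\]
Therefore
\[
 \int_E\nu_E(z)\,\phi_{\nu^n}(\Tr z)\,d^\times z
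 =\frac{|D(x)|^{1/2}B(f)}{\nu(D(x))}
  \int_F\nu^n(t)\,\phi_{\nu^n}(t)\,d^\times t.
\]
By Lemma~\ref{lem:dirichlet}, the two displayed integrals converge
absolutely and equal $\Gamma_E(\nu_E)$ and $\Gamma_F(\nu^n)$. Hence
\begin{equation}\label{eq:inner}
 \Gamma_F(\nu^n)\,B(f_x)\,|D(x)|^{1/2}=\Gamma_E(\nu_E)\,\nu(D(x)).
\end{equation}
By Fubini's theorem, the function
$\Phi(f)=\alpha(f(0))\,|f(0)|^{-1}\phi(\tau(f))\,B(f)$ is integrable on
$M_n$, with integral $I$. Lemma~\ref{lem:roots} and \eqref{eq:inner}
show that $\Gamma_F(\nu^n)I$ is the left side of \eqref{eq:selberg}.
Since $\Gamma_E(\nu_E)\ne0$, the same lemma applied to $|\Phi|$ gives the
absolute convergence.
\end{proof}

\section{The residue at a character of finite order}\label{sec:residue}

\subsection{A bound for the discriminants}

\begin{lemma}[Summability of discriminants]\label{lem:mass}
If $0<\epsilon<1/n$, then
$\sum_{E\in\cE_n}\delta_E^{1-\epsilon}<\infty$.
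\end{lemma}

\begin{proof}
Since $\delta_E$ is multiplicative over the factors of $E$, it suffices
to sum over the fields $L$ of a fixed degree $r\le n$. Choose $x_0$ with
$\cO_L=\cO_F[x_0]$; see
\cite[Chapter~III, \S6, Proposition~12]{Serre}. The set
$x_0+\varpi_F\cO_L$ has volume $q^{-r}\delta_L^{1/2}$. By Nakayama's
lemma, each of its elements $x$ generates $\cO_L$, and so
$|D(x)|=\delta_L$.

Write $\Tr(\cO_L)=\p_F^k$. Then $\psi_L$ is nontrivial on
$\varpi_F^{-k-1}\cO_L$, so this ideal contains $\p_L^{-n_L}$. Hence
$\delta_L^{-1}\le q^{r(k+1)}$, and $|\Tr x|^r\le q^r\delta_L$ for all
$x\in\cO_L$.

Apply Lemma~\ref{lem:roots} to the function equal to
$|\tau(f)|^{-r\epsilon}$ on $M_r\cap\cO_F[T]$ and to zero elsewhere.
Keeping only the sets $x_0+\varpi_F\cO_L$ on the right, we obtain
\[
 \int_{\cO_F}|t|^{-r\epsilon}\,dt
 \ \ge\ \sum_L\frac1r\,(q^r\delta_L)^{-\epsilon}\cdot\delta_L^{1/2}
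        \cdot q^{-r}\delta_L^{1/2}.
\]
The left side is finite because $r\epsilon<1$.
\end{proof}

\subsection{Comparison of residues}
Let $\mu$ be any character of $F^\times$ of finite order $\ell\ge2$. Let
$\cN(\mu)$ be the set of fields $L\in\cE_\ell$ with $\mu_L=1$, and put
\[
 G=\prod_{i=1}^{\ell-1}\Gamma_F(\mu^i)
  =\prod_{i=1}^{\ell-1}\Gamma_F(\mu^{-i})\ne0.
\]

\begin{proposition}[Residue formula]\label{prop:residue}
One has $\ph(G)=\prod_{i=0}^{\ell-1}\Delta_F(\mu^i)$. For every
quasi-character $\alpha$ of $F^\times$ with exponent
$\sigma\in(0,\ell^{-2})$,
\begin{equation}\label{eq:residue}
 \sum_{L\in\cN(\mu)}\frac{\rho_L}{\#\Aut L}\,\Gamma_L(\alpha_L)
 =\frac{\rho_F}{\ell}\;\overline G\,
  \prod_{i=0}^{\ell-1}\Gamma_F(\alpha\mu^i).
\end{equation}
In particular, if $\cN(\mu)=\{K\}$ and $K/F$ is cyclic, then
\eqref{eq:gamma-main} holds with $c=\rho_F|G|/\rho_K$.
\end{proposition}

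\begin{proof}
At $s=0$, the Euler quotients of $\mu^i$ and $\mu^{-i}$ are complex
conjugate. If $\mu^i=\mu^{-i}\ne1$, then $a(\mu^i)\in\{0,-1\}$ and the
Euler quotient is positive. So the product of the Euler quotients in $G$
is positive, and \eqref{eq:tate} gives the formula for $\ph(G)$.

Apply \eqref{eq:selberg} with
\[
 n=\ell,\qquad \phi=\phi_{\alpha^\ell},\qquad
 \nu=\mu\ab^s\quad(0<s\le\sigma).
\]
We multiply both sides by $s$ and let $s\to0$.

\smallskip
\noindent\emph{Step 1: the right side.}
Since $\nu^\ell=\ab^{\ell s}$, the factor $Z$ equals $1$, and
$s\,\Gamma_F(\nu^\ell)\to\rho_F/\ell$ by \eqref{eq:rho}. The other gamma
factors are continuous at $s=0$. Conjugating the defining integral and
substituting $z\mapsto-z$ gives, in the limit $s\to0$,
\[
 \overline{\Gamma_F(\mu^{-i})}=\mu(-1)^i\,\Gamma_F(\mu^i)
 \qquad(0<i<\ell).
\]
Thus $\mu(-1)^{\ell(\ell-1)/2}G=\overline G$, and the limit is the right
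side of \eqref{eq:residue}.

\smallskip
\noindent\emph{Step 2: the terms on the left.}
Let $L$ be a factor of $E\in\cE_\ell$. The restriction of $\mu_L$ to
$F^\times$ is $\mu^{[L:F]}$. So $\mu_L=1$ forces $[L:F]=\ell$, that is,
$E=L\in\cN(\mu)$. By \eqref{eq:tate} and \eqref{eq:rho},
\[
 \lim_{s\to0}s\,\Gamma_E(\nu_E)=
 \begin{cases}\rho_E,&E\in\cN(\mu),\\0,&E\notin\cN(\mu).\end{cases}
\]
Next, $|D(x)|^s\le1+|D(x)|^\sigma$. The integrand of
$J_E(\alpha,\nu,\phi)$ is therefore dominated by a function that is
independent of $s$ and has integral
\begin{equation}\label{eq:majorant}
 \Gamma_E^+\,Z(|\phi|,\ab^{\ell\sigma})+J_E^+<\infty,
\end{equation}
where $\Gamma_E^+=\Gamma_E(\ab^\sigma\circ\Nm)$ and
$J_E^+=J_E(\ab^\sigma,\ab^\sigma,|\phi|)$. Here we have used
Lemma~\ref{lem:dirichlet} and Proposition~\ref{prop:selberg}. Hence
$J_E(\alpha,\nu,\phi)\to J_E(\alpha,\mu,\phi)$.

If $E\in\cN(\mu)$, then $\mu(D(x))=1$ whenever $D(x)\ne0$, because $D(x)$
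is a norm by \eqref{eq:D}. Lemma~\ref{lem:dirichlet} then gives
$J_E(\alpha,\mu,\phi)=\Gamma_E(\alpha_E)$. So the termwise limit is the
left side of \eqref{eq:residue}.

\smallskip
\noindent\emph{Step 3: interchange of sum and limit.}
For the factors $L$ of the algebras $E\in\cE_\ell$, the pair
$(q_L,a(\mu_L^{-1}))$ takes only finitely many values. Hence only
finitely many functions of $s$ occur as the product of the Euler
quotients in $\Gamma_E(\nu_E)$. By Step~2, each has at most a simple pole
at $s=0$, and none has a pole in $(0,\sigma]$. Also
$(q_L^{-m}\delta_L)^{1/2-s}\le\delta_L^{1/2-\sigma}$. In the same way,
$\Gamma_E^+/\delta_E^{1/2-\sigma}$ takes only finitely many values, all
positive. Thus there is a constant $C$, independent of $E$ and $s$, with
\[
 |s\,\Gamma_E(\nu_E)|\le C\,\Gamma_E^+,\qquad
 \Gamma_E^+\le C\,\delta_E^{1/2-\sigma}.
\]
By \eqref{eq:majorant}, $s$ times the term of \eqref{eq:selberg} indexed
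by $E$ is bounded in absolute value by a fixed multiple of
\[
 \delta_E^{1-2\sigma}+\frac{\Gamma_E^+J_E^+}{\#\Aut E}.
\]
The first summand is summable over $\cE_\ell$ by Lemma~\ref{lem:mass},
since $2\sigma<2/\ell^2\le1/\ell$. The second is summable by
Proposition~\ref{prop:selberg}, applied to $\ab^\sigma$, $\ab^\sigma$,
and $|\phi|$. Dominated convergence proves \eqref{eq:residue}.

\smallskip
For the last assertion, use $\#\Aut K=\ell$ and multiply
\eqref{eq:residue} by $\ell\,\ph(G)/\rho_K$.
\end{proof}

This supplies everything used in the proof of Theorem~\ref{thm:main} in
Subsection~\ref{sec:structure}.

\begin{remark}[Prime degree without class field theory]\label{rem:no-cft}
The proof in \cite{Ueda} avoids class field theory. For prime $\ell$ we
can do so too, using in place of \eqref{eq:cft} the following elementary
facts about the norm \cite[Chapter~V, \S\S2--3]{Serre}. The group
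$S(K/F)$ has order $\ell$. If $K/F$ is unramified, so are the characters
in $S(K/F)$. If $K/F$ is ramified with break $t$, the nontrivial ones
have conductor $\p_F^{t+1}$, and $\delta_K=q^{-(\ell-1)(t+1)}$.

Let $\mu$ generate $S(K/F)$. We must show that $\cN(\mu)=\{K\}$. In the
unramified and ramified cases respectively, \eqref{eq:tate} gives
\[
 |G|=\frac{1-q^{-\ell}}{\ell\,(1-q^{-1})},\qquad |G|=\delta_K^{1/2}.
\]
In both cases $\rho_K=\rho_F|G|$ by \eqref{eq:rho}. Suppose that
$\cN(\mu)$ contains a second field $L$, and take $\alpha=\ab^\sigma$ in
\eqref{eq:residue}. All terms on the left are then positive. Keep only
those of $K$ and $L$, multiply by $\sigma$, and let $\sigma\to0$. This
yields
\[
 \frac{\rho_K^2}{\ell}+\frac{\rho_L^2}{\#\Aut L}
 \le\frac{\rho_F^2\,|G|^2}{\ell}=\frac{\rho_K^2}{\ell},
\]
which contradicts $\rho_L>0$.
\end{remark}

\end{document}
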